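\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thrm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ev}{\operatorname{ev}}

\subjclass[2020]{Primary 53D35; Secondary 32Q65, 57R17}
\title[Reeb orbits of iterated planar contact structures]{A Short Proof of the Weinstein Conjecture for Iterated Planar Contact Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Acu's theorem that every Reeb vector field on an iterated planar contact manifold has a closed orbit. From the theory of holomorphic curves we use only Gromov compactness and classical transversality for closed spheres. No virtual techniques, punctured curves, gluing or SFT compactness are needed.
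\end{abstract}

\maketitle

\section{Introduction}

Weinstein \cite{We} conjectured that every Reeb flow on a closed contact manifold has a periodic orbit. This is known for hypersurfaces of contact type in $\R^{2n}$ by work of Viterbo \cite{V}, and in dimension three by work of Taubes \cite{T}. Earlier three-dimensional cases include the overtwisted structures, due to Hofer \cite{H}, and those supported by an open book with planar pages, due to Abbas, Cieliebak and Hofer \cite{ACH}.

Acu \cite{A} extended planarity to higher dimensions. An \emph{iterated planar Lefschetz fibration} on a Weinstein domain $W^{2n}$ consists of exact symplectic Lefschetz fibrations $f_i\colon W^{2i}\to\D$, $2\le i\le n$, where $f_i$ has regular fiber $W^{2i-2}$ and the surface $W^2$ has genus zero. A closed contact manifold is \emph{iterated planar} if it is supported by an open book with such a page. We give a new proof of the following result of \cite{A}. Its last sentence was observed in \cite{AM}.

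\begin{thrm}
Let $(M,\xi)$ be an iterated planar contact manifold of dimension $2n+1$, $n\geq 1$. Then every contact form $\lambda$ for $\xi$ has a closed Reeb orbit. In fact, there is a nonempty finite collection of closed Reeb orbits, not necessarily simple, whose classes sum to zero in $H_1(M;\Z)$.
\end{thrm}

The form $\lambda$ may be degenerate. The case $n=1$ is the theorem of \cite{ACH}, which we reprove rather than use.

We know of three earlier proofs. Acu \cite{A} carries punctured holomorphic curves across the singular fibers of the $f_i$ by neck stretching and gluing. Moreno and Zhou \cite{MZ} bound an invariant of rational symplectic field theory (SFT), defined using virtual fundamental cycles. The proof closest to ours is that of Acu and Moreno \cite{AM}. They attach an inductively constructed symplectic handle which closes up the planar pages to spheres, and follow these spheres along an arc into the negative end of the symplectization. They use polyfolds to deal with multiply covered bubbles, and SFT compactness to extract the orbit.

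We keep this outline, which goes back to McDuff \cite{Mc}, Eliashberg \cite{E}, Geiges--Zehmisch \cite{GZ} and D\"orner--Geiges--Zehmisch \cite{DGZ}. Our contribution is an elementary replacement for each of its three technical steps.

\begin{enumerate}
\item \emph{The handle.} We build one plurisubharmonic function $\psi$ on the symplectization itself, by taking maxima. The positive ends of $\{\psi<1\}$ are products of a punctured disk with a polydisk, and we fill in the punctures.
\item \emph{Polyfolds.} Filling in the punctures adds divisors with exact complement, and our spheres meet each divisor at most once. So bubbles may occur, but they are never multiply covered or repeated. This adapts an argument of \cite{DGZ}, where a single divisor excludes bubbling altogether.
\item \emph{SFT compactness.} As in Hofer's work \cite{H}, the orbits come from a region of small $d\lambda$-energy. We obtain them directly as limits of level curves, using Fubini's theorem and the Arzel\`a--Ascoli theorem.
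\end{enumerate}

\subsection*{Plan of the paper}
Section \ref{sec:back} fixes notation and states the textbook results that we use. In Section \ref{sec:ob} we construct $\psi$ from the open books. In Section \ref{sec:proof} we fill in the punctures, find spheres that reach arbitrarily far into the negative end, and deduce the Main Theorem.

\section{Background}\label{sec:back}

\subsection{Symplectizations}
Contact manifolds are closed and cooriented, and are oriented by their contact structures. The \emph{symplectization} $SM\subset T^*M$ of $(M,\xi)$ is the set of covectors with cooriented kernel $\xi$. It carries the tautological form $\Lambda$, the symplectic form $\omega=d\Lambda$, and the scaling action of $\R_{>0}$. A contact form $\alpha$ identifies $(SM,\Lambda)$ with $((0,\infty)\times M,\,t\alpha)$. A \emph{cone} is a subset invariant under scaling.

On $\C$ we use the form $\mu=x\,dy-y\,dx=r^2d\theta$, and $c>0$ acts by multiplication by $\sqrt c$. Thus the symplectization of a circle is $(\C^*,\mu)$. We call a function $f$ on $SM$ \emph{homogeneous} if $f(cx)=\sqrt c\,f(x)$, that is, if $f/\sqrt t$ is a function on $M$.

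\subsection{Almost complex structures}
Given a contact form $\lambda$ with Reeb field $R$, write $\Lambda=e^s\lambda$. An almost complex structure $J$ on $SM=\R\times M$ is \emph{$\lambda$-compatible} if it is invariant under translation in $s$, sends $\partial_s$ to $R$, and restricts to a $d\lambda$-compatible complex structure on $\xi$.

A continuous function on an almost complex manifold is \emph{plurisubharmonic} if its pullback by every holomorphic curve is subharmonic. This is a local property. It holds for the modulus of a holomorphic function, and is preserved by finite maxima.

\subsection{Moduli spaces}
Let $(X,\omega)$ be a symplectic manifold and $J$ a tame almost complex structure. A \emph{stable map} will always have genus zero and one marked point, and $\ev$ denotes its value at that point. It is \emph{simple} if no nonconstant component is multiply covered and no two nonconstant components have the same image. For $A\in H_2(X;\Z)$ put
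\[
d(A)=\dim X+2c_1(A)-4 .
\]

\begin{thm}[Gromov compactness {\cite[Theorems 5.3.1, 5.5.5]{MS}}]\label{thm:cpt}
Let $J_\nu\to J$ in $C^\infty_{\rm loc}$ be tame. A sequence of stable $J_\nu$-maps of bounded area, with images in a fixed compact set, has a subsequence that Gromov converges to a stable $J$-map. The images and the values of $\ev$ converge, and the homology classes eventually equal that of the limit. If the limit has no nodes, the convergence is $C^\infty$ up to reparametrization.
\end{thm}

\begin{thm}[Transversality {\cite[Theorems 3.1.6, 6.2.6]{MS}}]\label{thm:tr}
Let $O\subset X$ be open and relatively compact. Then $J$ is a $C^\infty_{\rm loc}$-limit of tame structures $J'$ with the following property. Among the simple stable $J'$-maps in class $A$ with image in $O$, those without nodes form a manifold of dimension $d(A)$, and the others form countably many manifolds of dimension at most $d(A)-2$. The map $\ev$ is smooth on each of these strata.
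\end{thm}

In \cite{MS} the manifold $X$ is closed. The proofs involve only a neighborhood of a compact set containing the curves, so they give the statements above.

\section{Iterated planar open book decompositions}\label{sec:ob}

\subsection{Open book decompositions}

\begin{definition}
An \emph{open book} on $M^{2n+1}$ consists of a codimension two submanifold $B$, the \emph{binding}, and a fibration $\theta\colon M\setminus B\to S^1$ that equals $\arg z$ on a tubular neighborhood $B\times\D$ with normal coordinate $z=x+iy=re^{i\theta}$. The closures of the fibers are the \emph{pages}. The open book \emph{supports} $\xi$ \cite{G1} if $\xi$ has a contact form $\alpha_0$ that is positive contact on $B$, with $d\alpha_0$ positive symplectic on the fibers. In formulas,
\begin{equation}\label{eq:giroux}
d\theta\wedge d\alpha_0^{\,n}>0\ \text{ on } M\setminus B,\qquad
dx\wedge dy\wedge\alpha_0\wedge d\alpha_0^{\,n-1}>0\ \text{ along } B .
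\end{equation}
\end{definition}

The next lemma repackages known constructions: Giroux's defining functions for open books \cite{G2} and the model near the binding in \cite[Sections 3 and 4]{DGZ}. We give a direct proof, using the Thurston--Winkelnkemper device \cite{TW} of adding a large multiple of $d\theta$.

\begin{lemma}\label{lem:H}
Let $(M^{2n+1},\xi)$ be supported by an open book with binding $B$, and use $\beta=\alpha_0|_B$ to write $SB=(0,\infty)\times B$. There is a homogeneous submersion $H\colon SM\to\C$ with the following properties.
\begin{enumerate}
\item The fibers are symplectic, and $dH$ preserves orientation on their $\omega$-orthogonal complements.
\item For some $\delta>0$, an open cone containing $H^{-1}(0)$ is equivariantly identified with
\[
V_\delta=\{(t,b,w)\in SB\times\C : |w|<\delta\sqrt t\,\},
\]
in such a way that $\Lambda=t\beta+w^*\mu$ and $H=w$.
\item Every other fiber is diffeomorphic to the interior of a page.
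\end{enumerate}
\end{lemma}

\begin{proof}
Shrink the tube $B\times\D$ so that the second inequality in \eqref{eq:giroux} holds throughout it. Let $\rho$ be a nondecreasing function of $r$ that equals $r$ near $B$, and is constant near the boundary of the tube and outside it. Put $h=\rho e^{i\theta}$ and $\sigma=h^*\mu=\rho^2d\theta$. For any $1$-form $\alpha$ on $M$ define
\[
\Omega(\alpha)=\sigma\wedge d\alpha^n+n\,d\sigma\wedge\alpha\wedge d\alpha^{n-1}.
\]
For $\alpha=\alpha_0$ both terms are nonnegative, the first is positive off $B$, and the second is positive near $B$. Hence $\Omega(\alpha_0)>0$. Since $\sigma\wedge d\sigma=0$ and $d\sigma^2=0$, for constant $K$ we have
\begin{equation}\label{eq:K}
(\alpha+K\sigma)\wedge d(\alpha+K\sigma)^n=\alpha\wedge d\alpha^n+K\Omega(\alpha),\qquad
\Omega(\alpha+K\sigma)=\Omega(\alpha).
\end{equation}

We first make the contact form standard near $B$. Pull $\beta$ back to the tube. Choose $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ near $0$ and supported in $[0,1)$, and put
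\[
\alpha_\tau=\alpha_0+\tau\chi(r/\epsilon)(\beta-\alpha_0),\qquad 0\le\tau\le1 .
\]
We claim that $\Omega(\alpha_\tau)>0$ for small $\epsilon$. Only the region $r\le\epsilon$ matters, and there $\sigma=x\,dy-y\,dx$. The form $\beta-\alpha_0$ is a combination of $dx$ and $dy$ plus a term of size $O(r)$. So $d\alpha_\tau$ is a multiple of $dx\wedge dy$ plus a form bounded independently of $\epsilon$, and therefore $\sigma\wedge d\alpha_\tau^n=O(\epsilon)$. The second term of $\Omega(\alpha_\tau)$ depends only on the restrictions of $\alpha_\tau$ to the slices $B\times\{z\}$. The cutoff is constant on each slice, so these restrictions are within $O(\epsilon)$ of $\beta$ in $C^1$. Thus
\[
\Omega(\alpha_\tau)=2n\,dx\wedge dy\wedge\beta\wedge d\beta^{n-1}+O(\epsilon)>0 .
\]

Fix such an $\epsilon$. By \eqref{eq:K}, for large $K$ all the forms $\alpha_0+\tau K\sigma$ and $\alpha_\tau+K\sigma$ are contact. By Gray stability we may therefore replace $\xi$ by the kernel of $\alpha=\alpha_1+K\sigma$. Multiply $z$ and $h$ by $\sqrt K$, and hence $\sigma$ and $\Omega$ by $K$. Then $\Omega(\alpha)>0$, and near $B$ we have $h=z$ and $\alpha=\beta+z^*\mu$.

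Write $\Lambda=t\alpha$ and set $H=\sqrt t\,h$. Then $H^*\mu=t\sigma$, so
\[
H^*d\mu\wedge\omega^n=d(t\sigma)\wedge d(t\alpha)^n=t^n\,dt\wedge\Omega(\alpha)>0 .
\]
This says that $H$ is a submersion satisfying (1). The substitution $w=\sqrt t\,z$ gives (2). For $c\neq0$, the fiber $H^{-1}(c)$ is the graph of $t=|c/h|^2$ over $\{\theta=\arg c\}$, which gives (3).
\end{proof}

\subsection{Iterated planar Lefschetz fibrations}
We need only one standard fact about an exact symplectic Lefschetz fibration $f\colon W\to\D$ with regular fiber $F$. The contact manifold $\partial W$ is supported by an open book with page $F$, whose binding is the contact manifold $\partial F$; see \cite[Section 2.1]{AEO}.

We recall the reason. By definition, the horizontal boundary has a collar $(1-\epsilon,1]\times\partial F\times\D$ on which $f=re^{i\theta}$ and the Liouville form is $t\beta+Kr^2d\theta$. Round the corner along a curve in the $(t,r)$-plane that starts as $t=1-r^2$ and ends along $r=1$, with $r'\geq0$ throughout and $t'<0$ where $r>0$. The resulting hypersurface is transverse to the Liouville field. The level sets of $\arg f$ on it carry the symplectic form $d(t\beta)$ inside the collar, and are fibers of $f$ outside it. The binding is $(\partial F,\beta)$.

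Now let $M$ be iterated planar. Put $M_n=M$ and $M_{i-1}=\partial W^{2i}$ for $1\le i\le n$. From here on we use only the following property.
\begin{quote}
\emph{For $1\le i\le n$, the contact manifold $M_i$ is supported by an open book whose binding is contactomorphic to $M_{i-1}$. The pages of $M_1$ have genus zero.}
\end{quote}
Let $S_i=SM_i$. Lemma \ref{lem:H} gives maps $H_i\colon S_i\to\C$ and identifications $S_{i-1}=H_i^{-1}(0)$, so that $S_0\subset S_1\subset\dots\subset S_n$. We write $w_i$ for the normal coordinate to $S_{i-1}$ in $S_i$. The manifold $M_0$ consists of $k\ge1$ circles, so $S_0$ consists of $k$ copies of $(\C^*,\mu)$. Let $J_0$ be the standard complex structure on $S_0$, and let $\psi_0=0$.

\begin{lemma}\label{lem:psi}
For $1\le i\le n$ there are a compatible almost complex structure $J_i$ on $S_i$, a homogeneous plurisubharmonic function $\psi_i$ on $(S_i,J_i)$, and a constant $C_i>0$ such that:
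\begin{enumerate}
\item $H_i$ is $J_i$-holomorphic and $\psi_i\ge C_i|H_i|$, with equality if $i=1$;
\item on an open cone around $S_{i-1}$, the structure $J_i$ is the product of $J_{i-1}$ with the standard structure on $\C$, and $\psi_i=\max(\psi_{i-1},C_i|w_i|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$. Let $V_\delta\subset S_{i-1}\times\C$ be the cone of Lemma \ref{lem:H}. On the symplectic vector bundle $\ker dH_i$, choose a compatible complex structure that equals $J_{i-1}$ over $V_{\delta/2}$. On its $\omega$-orthogonal complement, pull back the complex structure of $\C$ by $dH_i$. The sum $J_i$ is compatible with $\omega$ by Lemma \ref{lem:H}(1). It makes $H_i$ holomorphic, and it is the product structure on $V_{\delta/2}$.

Since $\psi_{i-1}/\sqrt t$ is bounded, we can choose $C_i$ with $C_i|w_i|>\psi_{i-1}$ on $V_\delta\setminus V_{\delta/4}$. Put $\psi_i=\max(\psi_{i-1},C_i|w_i|)$ on $V_\delta$, and $\psi_i=C_i|H_i|$ off $V_{\delta/4}$. The two formulas agree on the overlap. The first is plurisubharmonic on $V_{\delta/2}$, where the projection to $S_{i-1}$ is holomorphic, and the second is plurisubharmonic everywhere.
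\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Setup}
Put $\psi=\psi_n$. By Lemma \ref{lem:psi} and induction, $\psi$ restricts to $\psi_i$ on $S_i$, and its zero set is $S_0$. Composing the product charts identifies an open cone $N_1$ around $S_1$ holomorphically with a cone in $S_1\times\C^{n-1}$. One more step gives an open cone $N_0\subset N_1$ around $S_0$, which we may take to consist of $k$ copies of
\[
\{(\zeta,w)\in\C^*\times\C^n:|w|<\epsilon|\zeta|\}.
\]
On $N_0$ the structure $J_n$ is standard, $S_i=\{w_{i+1}=\dots=w_n=0\}$, and
\[
\Lambda=|\zeta|^2\,d\arg\zeta+\sum_i w_i^*\mu,\qquad \psi=\max_i C_i|w_i|,\qquad H_i=w_i|_{S_i}.
\]

Let $P$ be the polydisk $\{\max_i C_i|w_i|<1\}$, and choose $r_0$ so that $|w|<\epsilon r_0/2$ on $P$. Then $\{\psi<1\}\subset SM$ contains $k$ disjoint, relatively closed copies of $\{|\zeta|\ge r_0\}\times P$. Complete each of them to a \emph{cap} by adding the divisor $D_j=\{\zeta=\infty\}\times P$, and set
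\[
X=\{\psi<1\}\cup D_1\cup\dots\cup D_k .
\]
The structure $J_n$ and the plurisubharmonic function $\psi$ extend over the divisors by the same formulas. The closure $X_i$ of $S_i\cap X$ is an almost complex submanifold of $X=X_n$. Each $H_i$ extends to a holomorphic submersion on $X_i$ with zero set $X_{i-1}$.

Choose a function $g$ with $g'>0$ such that $g(x)=x$ near $r_0^2$ and $g(x)=\kappa-1/x$ for large $x$, where $\kappa>r_0^2$ is a constant. On the caps, replace $|\zeta|^2$ by $g(|\zeta|^2)$ in the formula for $\Lambda$. Near $D_j$, in the coordinate $\eta=1/\zeta$, the new $1$-form is
\[
-\kappa\,d\arg\eta+\eta^*\mu+\sum_i w_i^*\mu .
\]
So its differential extends to a symplectic form on $X$, still denoted by $\omega$, with which $J_n$ is compatible. Stokes' theorem gives
\begin{equation}\label{eq:area}
\omega(Z)=2\pi\kappa\sum_{j=1}^k Z\cdot D_j\qquad\text{for all } Z\in H_2(X;\Z).
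\end{equation}

Now let $\lambda$ be any contact form for $\xi$, and use it to write $SM=\R\times M$ with $\Lambda=e^s\lambda$. Multiplying $\lambda$ by a small positive constant only reparametrizes its Reeb flow. So we may assume that $\{s\le1\}$ misses the caps and lies in $\{\psi<1/4\}$. Choose a compatible almost complex structure $J$ on $X$ that is $\lambda$-compatible on $\{s\le0\}$ and equals $J_n$ off $\{s<1\}$.

For every $L>0$ the set
\begin{equation}\label{eq:KL}
K_L=\{\psi\le 1/2\}\setminus\{s<-L\}\subset X
\end{equation}
is compact. Indeed, along a sequence in $K_L$ with $s\to\infty$ we have $e^{-s/2}\psi\to0$, so the projections to $M$ approach $M_0$. The sequence therefore eventually lies in $N_0$ and has $|\zeta|\to\infty$. Hence it accumulates on the compact set $K_L\cap\bigcup_j D_j$.

\begin{prop}\label{prop:main}
There is $E>0$ such that, for every $L>0$, some nonconstant $J$-holomorphic sphere in $X$ of area at most $E$ meets $\{s\le-L\}$.
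\end{prop}

The proof is a degree argument. We exhibit a point that lies on exactly one sphere of a certain class, and we show that nodal curves in that class are simple. The count modulo two is then the same along a path into the negative end.

\subsection{Uniqueness and regularity of the capped page}
Choose $p\in S_1$ with $\psi(p)=1/2$, and let $\bar F$ be the component through $p$ of the level set of $H_1\colon X_1\to\C$. It is closed in $X$ and lies in $\{\psi=1/2\}$, so it is a compact embedded $J$-holomorphic curve. It meets each $D_j$ transversely, in at most the one point where $w=(H_1(p),0,\dots,0)$. By Lemma \ref{lem:H}(3), removing these points leaves a component of the interior of a page of $M_1$. Hence $\bar F$ is a sphere. Put $A=[\bar F]$ and $E=\omega(A)$. Then
\begin{equation}\label{eq:AD}
A\cdot D_j\in\{0,1\}\qquad\text{for all } j .
\end{equation}

\begin{lemma}\label{lem:F}
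\begin{enumerate}
\item If $u$ is a stable $J$-map and $\max\psi\circ u>1/4$, then $\psi\circ u$ is constant.
\item The only stable $J$-map in class $A$ with $\ev=p$ is $(\bar F,p)$.
\item The linearized Cauchy--Riemann operator of $\bar F$ is onto, $d(A)=\dim X$, and $\ev$ is a local diffeomorphism at $(\bar F,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $\{\psi>1/4\}$ we have $J=J_n$. By the maximum principle, the set where $\psi\circ u$ is maximal is open. It is also closed, and the domain is connected.

(2) By (1), such a map $u$ lies in $\{\psi=1/2\}$, so it is $J_n$-holomorphic. If $u$ lies in $X_i$, then $H_i\circ u$ is holomorphic, and hence equals the constant $H_i(p)$. This constant is zero for $i\ge2$. Descending from $i=n$, we find that $u$ lies in $X_1$, and then in $\bar F$. It has the same area as $\bar F$, so it has one nonconstant component, of degree one. With a single marked point, stability then excludes constant components.

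(3) The map $G=(H_1,w_2,\dots,w_n)$ on $N_1$ equals $w$ on the caps. So it is a holomorphic submersion from a neighborhood of $\bar F$ to $\C^n$, with $\bar F$ as a fiber. Thus $dG$ trivializes the normal bundle, which gives $c_1(A)=2$ and $d(A)=\dim X$. Linearizing the identity $dG\circ\bar\partial_Ju=\bar\partial(G\circ u)$ shows that the operator induces the standard $\bar\partial$ on the normal bundle $\mathcal O^n$. On $T\bar F=\mathcal O(2)$ it also restricts to the standard $\bar\partial$. Both are onto on $\C P^1$, so the operator is onto. The nearby fibers of $G$ give a smooth local section of $\ev$, so $d\ev$ is onto. By dimension it is an isomorphism.
\end{proof}

\subsection{Nodal curves}

\begin{lemma}\label{lem:simple}
Let $K\subset X$ be compact, and let $J_\nu\to J$ in $C^\infty_{\rm loc}$ be tame. For large $\nu$, every stable $J_\nu$-map in class $A$ with image in $K$ is simple.
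\end{lemma}

\begin{proof}
A nonconstant $J$-holomorphic sphere $u$ cannot lie in the polydisk $D_j$. So $u\cdot D_j$ counts the zeros of the holomorphic function $\eta\circ u$, and is nonnegative. For large $\nu$, the inequality $u\cdot D_j\geq0$ also holds for all $J_\nu$-holomorphic spheres in $K$ of area at most $E$. Otherwise Theorem \ref{thm:cpt} would give a stable $J$-map with negative intersection number.

Let $u_1,\dots,u_m$ be the nonconstant components of a stable map as in the statement. By \eqref{eq:area}, each $u_l$ has positive intersection number with some $D_j$. By \eqref{eq:AD} and nonnegativity, $u_l\cdot D_j=1$ and $u_{l'}\cdot D_j=0$ for $l'\ne l$. So no $u_l$ is multiply covered, and their homology classes are distinct. Their images are then distinct too, because simple spheres with the same image differ by a reparametrization \cite[Section 2.5]{MS}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
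Suppose that the statement fails for $E=\omega(A)$ and some $L$. Follow the ray $\{cp:0<c\le1\}$ from $p$ to a point $q$ with $s(q)<-L$. Call this segment $\ell$; it lies in $\{\psi\le1/2\}$. By our assumption and Lemma \ref{lem:F}(1), every stable $J$-map in class $A$ that meets $\ell$ lies in the compact set $K_L$ of \eqref{eq:KL}. In particular, none passes through $q$.

Let $O$ be a relatively compact open neighborhood of $K_L$, and choose $J_\nu\to J$ as in Theorem \ref{thm:tr}. Let $\cM_\nu$ be the space of stable $J_\nu$-maps in class $A$ with image in $\overline O$. It is compact by Theorem \ref{thm:cpt}. For large $\nu$ the following hold.
\begin{itemize}
\item[(a)] All elements of $\cM_\nu$ are simple.
\item[(b)] The elements with $\ev\in\ell$ have image in $O$, and none has $\ev=q$.
\item[(c)] Exactly one element has $\ev=p$. It has no nodes, and $\ev$ is a local diffeomorphism there.
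\end{itemize}
Here (a) is Lemma \ref{lem:simple}, and (b) follows from Theorem \ref{thm:cpt} and the previous paragraph. For (c), Theorem \ref{thm:cpt} and Lemma \ref{lem:F}(2) show that the elements with $\ev=p$ converge smoothly to $(\bar F,p)$ as $\nu\to\infty$. By Lemma \ref{lem:F}(3) and the implicit function theorem, a fixed small neighborhood of $(\bar F,p)$ contains exactly one of them for large $\nu$, and $\ev$ is a local diffeomorphism there.

Fix such a $\nu$. By (b) and compactness, $\ell$ has an open neighborhood $Y$ such that all elements with $\ev\in Y$ have image in $O$. By (a), $\ev^{-1}(Y)$ is stratified as in Theorem \ref{thm:tr}. By (b) and (c), the points $p$ and $q$ are regular values on every stratum. So there is a path $\gamma\colon[0,1]\to Y$ from $p$ to $q$ that is transverse to $\ev$ on all strata. The nodal strata have dimension at most $\dim X-2$, so $\gamma$ misses their images. Therefore
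\[
\{(u,\tau)\in\cM_\nu\times[0,1]:\ev(u)=\gamma(\tau)\}
\]
is a compact $1$-manifold. By (b) and (c) it has exactly one boundary point, which is impossible. \qed

\subsection{Proof of the Main Theorem}
Let $R$ be the Reeb field of $\lambda$, and give $M$ the metric in which $R$ is a unit vector orthogonal to $\xi$ and $|v|^2=d\lambda(v,Jv)$ on $\xi$. Given $L$, let $u$ be a sphere from Proposition \ref{prop:main}. By \eqref{eq:area} it meets some $D_j$, so it crosses every level $s=c$ with $-L<c<0$. On the preimage of $\{s<0\}$ write $u=(a,v)$, with $a=s\circ u$ and $v$ taking values in $M$. There the Cauchy--Riemann equation gives $v^*\lambda=-da\circ j$ and $v^*d\lambda\ge0$.

\smallskip
\noindent\emph{Step 1: some level set is nearly tangent to $R$.}
Let $c\in(-L,0)$ be a regular value of $a$, and orient $\{a=c\}$ as the boundary of $\{a\le c\}$. Then $v^*\lambda$ is positive along it. So its image under $v$ is a nonempty, null-homologous collection $\Gamma_c$ of loops $\gamma\colon\R/T_\gamma\Z\to M$, which we parametrize so that $\lambda(\dot\gamma)=1$. Stokes' theorem gives
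\[
\sum_{\gamma\in\Gamma_c}T_\gamma=\int_{\{a\le c\}}v^*d\lambda=e^{-c}\int_{\{a\le c\}}u^*\omega\le e^{-c}E .
\]
The first integral is nondecreasing in $c$. Comparing with regular values that tend to $0$, we obtain
\begin{equation}\label{eq:E}
\sum_{\gamma\in\Gamma_c}T_\gamma\le\int_{\{a<0\}}v^*d\lambda\le E .
\end{equation}
At a point of $\{a=c\}$, the vector $\dot\gamma-R$ lies in $\xi$. The tangent plane of $u$ has the oriented basis
\[
-J\dot\gamma=\partial_s-J(\dot\gamma-R),\qquad \dot\gamma=R+(\dot\gamma-R).
\]
Evaluating on this basis gives $v^*d\lambda=|\dot\gamma-R|^2\,da\wedge v^*\lambda$. Put $e_\gamma=\int_0^{T_\gamma}|\dot\gamma-R|^2$. By Sard's theorem, Fubini's theorem and \eqref{eq:E},
\[
\int_{-L}^0\ \sum_{\gamma\in\Gamma_c}e_\gamma\ dc\le E .
\]
So we can choose a regular value $c=c(L)$ with $\sum_{\gamma\in\Gamma_c}e_\gamma\le E/L$.

\smallskip
\noindent\emph{Step 2: the periods are bounded below.}
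Embed $M$ in some $\R^N$, and extend $\lambda$ to a compactly supported $1$-form. A constant form integrates to zero over a loop. So for every loop $\gamma$ in $M$,
\[
\int_\gamma\lambda=\int\big(\lambda_{\gamma(\tau)}-\lambda_{\gamma(0)}\big)(\dot\gamma)\,d\tau\le C\operatorname{length}(\gamma)^2,
\]
with $C$ independent of $\gamma$. For $\gamma\in\Gamma_{c(L)}$, the Cauchy--Schwarz inequality now gives $T_\gamma\le C\,T_\gamma(T_\gamma+e_\gamma)$. Hence $T_\gamma\ge 1/(2C)$ once $L\ge2CE$. By \eqref{eq:E}, the collection $\Gamma_{c(L)}$ then has at most $2CE$ loops.

\smallskip
\noindent\emph{Step 3: the limit.}
Let $L\to\infty$ along a sequence for which the number of loops is constant and their periods converge. The limiting periods are positive. Since $e_\gamma\to0$, the loops are locally bounded in $W^{1,2}$ as maps $\R\to\R^N$, and so they are equicontinuous. By the Arzel\`a--Ascoli theorem, after passing to a subsequence they converge locally uniformly to periodic curves. Each limit satisfies
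\[
\gamma(\tau)-\gamma(0)=\int_0^\tau R(\gamma(\tau'))\,d\tau',
\]
so it is a closed Reeb orbit. Uniformly close loops are homotopic, and each $\Gamma_{c(L)}$ is null-homologous. Hence the classes of these orbits sum to zero. \qed

\end{document}
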